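\documentclass{amsart}
\usepackage[a4paper,margin=1.05in]{geometry}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmps}[thm]{Examples}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Thick}{Thick}
\DeclareMathOperator{\Ad}{Ad}
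\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\im}{im}

\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\title{The graded center of $D(G)^c$ in degree zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a non-discrete locally pro-$p$ group, and let $D(G)$ be the derived category of its smooth representations over a field $k$ of characteristic $p$. For $p$-adic Lie groups without proper open centralizers, Schneider and Sorensen computed $Z^0(D(G)^c)$ modulo locally nilpotent elements. We compute the algebra itself: it is the completed group algebra of the center of $G$. For $D^b(G)$, $D^+(G)$ and $D^-(G)$ we prove, with no further hypothesis on $G$, that the graded center is the Bernstein center in degree zero and vanishes in negative degrees.
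\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a locally pro-$p$ group and let $\Mod(G)$ be the category of its smooth representations over a field $k$ of characteristic $p$. In contrast to the complex theory, the Bernstein center $Z(\Mod(G))$ is small. Ardakov and Schneider proved that the natural map
$$
\Phi:\widehat{k[Z(G)]}={\varprojlim}_{Z'}\,k[Z(G)/Z']\longrightarrow Z(\Mod(G)),
$$
where $Z'\subset Z(G)$ is compact open, is an isomorphism if $G$ has no proper open centralizers \cite[Thm.~1.1]{AS23}.

An element of the Bernstein center acts termwise on complexes. For every full triangulated subcategory $\cT$ of the derived category $D(G)$ this gives a homomorphism
$$
s: Z(\Mod(G))\longrightarrow Z^0(\cT)
$$
into the degree zero part of the graded center. Schneider and Sorensen studied $s$ for three categories: the compact objects $D(G)^c$ when $G$ is a $p$-adic Lie group, the category $D^b_{\mathrm{fp}}(G)$ of bounded complexes with finitely presented cohomology when $\Mod(G)$ is locally coherent, and $D^b(G)$. Their main result \cite[Thm.~1.2]{SS26} assumes that $G$ has no proper open centralizers. It identifies the quotient $Z^0(\cT)_{\mathrm{lred}}$ by the locally nilpotent elements with the quotient of $\widehat{k[Z(G)]}$ by its topologically nilpotent elements (in the first two cases) or by its nilpotent elements (in the third).

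This leaves the ideal of locally nilpotent elements undetermined, and that ideal can be very large. For $G=\Z/2\Z$ and $p=2$ the algebra $Z^0(D^b_{\mathrm{fp}}(G))$ is infinite-dimensional \cite[Ex.~8.5]{SS26}. The goal of this article is to determine $Z^0(\cT)$ without passing to any quotient. Our standing hypotheses are the following.
\begin{itemize}
\item The coefficient field $k$ has characteristic $p$;
\item The group $G$ is locally pro-$p$ and not discrete.
\end{itemize}

For the two small categories we need a condition on the intersections $U\cap gU'g^{-1}$ of compact open subgroups, which we call \emph{weak fairness} (Definition \ref{wf}). It relaxes the fairness condition of Ophir and Sorensen \cite{OS24}. It is satisfied by every non-discrete $p$-adic Lie group which has no proper open centralizers or is linear, by non-trivial connected reductive groups over any local field of residue characteristic $p$, and by all groups with non-discrete center. The next statement combines Theorems \ref{big}, \ref{small} and \ref{lie}.

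\begin{thm}\label{main}
In each of the following cases $s:Z(\Mod(G))\rightarrow Z^0(\cT)$ is an isomorphism of $k$-algebras, and $Z^r(\cT)=0$ for all $r<0$.
\begin{itemize}
\item[(1)] $\cT=D(G)^c$, where $G$ is a $p$-adic Lie group without proper open centralizers, or more generally any weakly fair $p$-adic Lie group.
\item[(2)] $\cT=D^b_{\mathrm{fp}}(G)$, where $\Mod(G)$ is locally coherent and $G$ is weakly fair.
\item[(3)] $\cT$ is one of $D^b(G)$, $D^+(G)$, $D^-(G)$, with no further condition on $G$.
\end{itemize}
If $G$ has no proper open centralizers, then in each case $s\circ\Phi$ is an isomorphism
$$
\widehat{k[Z(G)]}\overset{\sim}{\longrightarrow}Z^0(\cT).
$$
\end{thm}

In the presence of proper open centralizers the Bernstein center is described in Proposition \ref{bern}. As an illustration take $G=\GL_n(\Q_p)$ with $p$ odd. Then $Z^0(D(G)^c)$ is a product of $p-1$ copies of $k[T^{\pm1}][\![x]\!]$, and \cite{SS26} computes its quotient by $x$.

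Section \ref{general} contains the homological arguments. Its main result, Theorem \ref{groth}, applies to any Grothendieck category having a generator which receives no nonzero morphism from an injective object. In Section \ref{groups} we specialize to $\Mod(G)$, and in Section \ref{liesec} we verify weak fairness for $p$-adic Lie groups. In Section \ref{hoch} we determine the image of the characteristic homomorphism of the differential graded Hecke algebra, which \cite[Thm.~6.2]{SS26} gives modulo nilpotents.

One would like Theorem \ref{main} to hold for $D(G)$ itself. Here we fall short: we obtain it only up to an ideal of square zero, whose elements vanish on every complex that is bounded on at least one side (Corollary \ref{unb}). We also do not know whether weak fairness can be dropped in (1) and (2).

\section{Some preliminary remarks on earlier work}

For a ring $R$ without zero-divisors, Rouquier proved that $Z(R)\rightarrow Z^0(D(R)^c)$ is bijective, and he observed that this fails for the dual numbers \cite[Prop.~4.13, Rk.~4.15]{Rou10}. Krause and Ye computed the graded center of the bounded derived category of the dual numbers \cite[Prop.~5.4]{KY11}. For $p=2$ this ring is $k[\Z/2\Z]$, so non-discreteness has to be added to the hypotheses of \cite{SS26} if one wants an exact answer of the above form. The vanishing of $Z^r(D^b(G))$ for $r<0$ is also due to Krause and Ye. For $D^+(G)$ it was known that elements of negative degree have square zero; see \cite[Rem.~7.5]{SS26} for both facts.

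The usual way to prove that a natural transformation vanishes on bounded complexes is an induction on the amplitude, as in Orlov's theory of ample sequences \cite{Orl97} and its extension to almost ample sets by Canonaco and Stellari \cite{CS14}. There each object $V$ is a quotient of some $P$ with $\Hom(V,P)=0$. This is too much to ask in $\Mod(G)$: if $G$ is pro-$p$, then $\Hom(k,P)\neq0$ for all $P\neq0$. We keep the induction, but we embed an object into a larger one before covering it, and we only ask for a certain composition to vanish (Definition \ref{null}). For complexes which are unbounded on one side we run a transfinite induction over trees of decreasing sequences of ordinals. These trees are borrowed from Walker's groups $P_\beta$ in the theory of abelian $p$-groups \cite{Wal74}.

\section{General results on graded centers of derived categories}\label{general}

\subsection{A vanishing criterion}

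Let $\cA$ be an abelian category and let $\cT\subset D(\cA)$ be a strictly full triangulated subcategory. Recall that $Z^r(\cT)$ consists of the natural transformations $t:\mathrm{Id}\rightarrow\Sigma^r$ with $t\Sigma=(-1)^r\Sigma t$. The class of objects on which such a $t$ vanishes is closed under shifts and under all coproducts that exist in $\cT$.

We write $D^{\leq n}$ for the complexes with $h^i=0$ for all $i>n$. For $X\in D^{\leq0}$ and $M\in\cA$ we have
\begin{equation}\label{tstr}
\Hom(X,M)=\Hom_\cA(h^0(X),M),\qquad \Hom(X,\Sigma^rM)=0\ \text{ for } r<0.
\end{equation}
If $S\overset{a}{\rightarrow}X\rightarrow C\rightarrow$ is a triangle in $\cT$ and $t_C=0$, then by naturality $t_X$ factors through $\Sigma^r a$. We will use this without further comment.

\begin{defn}\label{null}
A \emph{null pair} for $S\in\cA$ consists of a monomorphism $i:S\rightarrow J$ and an epimorphism $e:P\rightarrow J$ in $\cA$ such that $e\circ\phi\circ i=0$ for every morphism $\phi:J\rightarrow P$.
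\end{defn}

\begin{lem}\label{key}
Let $\Sigma^{-1}C\overset{\xi}{\rightarrow}S\overset{a}{\rightarrow}X\rightarrow C$ be a triangle in $\cT$ with $S\in\cA$ and $C\in D^{\leq-1}$. Let $t\in Z^r(\cT)$ satisfy $t_C=0$.
\begin{itemize}
\item[(a)] If $r<0$ then $t_X=0$.
\item[(b)] Suppose $r=0$, and let $(i,e)$ be a null pair for $S$ with $J,P\in\cT$. There is a triangle
$$
\Sigma\ker(e)\longrightarrow C'\longrightarrow C\longrightarrow
$$
in $\cT$ such that $t_{C'}=0$ implies $t_X=0$. This triangle splits if $i$ factors through $e$.
\end{itemize}
\end{lem}

\begin{proof}
Note that $X\in D^{\leq0}$, and that $t_X=\Sigma^r(a)\circ\phi$ for some $\phi:X\rightarrow\Sigma^rS$. So (a) follows from \eqref{tstr}.

For (b) we first observe that $h^0(a)$ is an epimorphism. By \eqref{tstr}, a morphism from $X$ to an object of $\cA$ therefore vanishes as soon as its composition with $a$ does. Complete $i\xi$ to a triangle
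$$
\Sigma^{-1}C\overset{i\xi}{\longrightarrow}J\overset{a'}{\longrightarrow}X'\longrightarrow C,
$$
and choose $f:X\rightarrow X'$ with $fa=a'i$. Let $C'$ be a cone of $a'e:P\rightarrow X'$. The cone of $e$ is $\Sigma\ker(e)$, so the octahedral axiom yields the asserted triangle. Up to sign and shift its connecting morphism is $i\xi$ followed by $J\rightarrow\Sigma\ker(e)$, and this is zero if $i$ factors through $e$.

Now assume $t_{C'}=0$. Then $t_{X'}=a'e\phi'$ for some $\phi':X'\rightarrow P$. Since $(i,e)$ is a null pair,
$$
(e\phi'f)a=e(\phi'a')i=0.
$$
Hence $e\phi'f=0$, and consequently
$$
a'i\phi=fa\phi=ft_X=t_{X'}f=0.
$$
Thus $i\phi=i\xi\eta$ for some $\eta:X\rightarrow\Sigma^{-1}C$. The endomorphism $(\phi-\xi\eta)a$ of $S$ is killed by the monomorphism $i$, so it is zero. It follows that $\phi=\xi\eta$, and $t_X=a\xi\eta=0$.
\end{proof}

\subsection{Bounded complexes}

\begin{prop}\label{bdd}
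Suppose $\cT\subset D^b(\cA)$. Let $\mathcal{S}$ be a class of objects of $\cA\cap\cT$ such that every $X\in\cT\cap D^{\leq0}$ admits a morphism $a:S\rightarrow X$ with $S\in\mathcal{S}$ and $h^0(a)$ an epimorphism.
\begin{itemize}
\item[(a)] $Z^r(\cT)=0$ for all $r<0$.
\item[(b)] Suppose every $S\in\mathcal{S}$ has a null pair with $J,P\in\cT$. If $t\in Z^0(\cT)$ vanishes on $\mathcal{S}$, then $t=0$.
\end{itemize}
\end{prop}

\begin{proof}
Let $t$ have negative degree, or be as in (b). We show by induction on $n$ that $t_X=0$ whenever the cohomology of $X$ is concentrated in $[-n,0]$. Choose $a:S\rightarrow X$ as in the statement. If $n=0$ then $X$ is a quotient of $S$ in $\cA$. In case (a) we use \eqref{tstr}, and in case (b) the relation $t_Xa=at_S=0$.

If $n\geq1$, the cone $C$ of $a$ has cohomology in $[-n,-1]$. So does the object $C'$ of Lemma \ref{key} in case (b). By induction $t$ vanishes on these objects, and Lemma \ref{key} gives $t_X=0$.
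\end{proof}

\subsection{Complexes bounded on one side}

Assume $\cA$ has coproducts, and let $X$ be a complex whose terms are concentrated in degrees $\leq0$. For an ordinal $\alpha$ let $T_n(\alpha)$ be the set of sequences of ordinals $v=(\alpha_1,\ldots,\alpha_n)$ with $\alpha>\alpha_1>\cdots>\alpha_n$. Thus $T_0(\alpha)$ consists of the empty sequence $\varnothing$. For $n\geq1$ we put $v^-=(\alpha_1,\ldots,\alpha_{n-1})$. Define a complex $X(\alpha)$ by
$$
X(\alpha)^{-n}=\bigoplus_{v\in T_n(\alpha)}X^{-n}\qquad(n\geq0),
$$
where the differential maps the summand indexed by $v$ to the summand indexed by $v^-$ via the differential of $X$. The identity maps on the summands give a morphism of complexes $\nabla_\alpha:X(\alpha)\rightarrow X$. Let $\sigma_{<0}$ denote the brutal truncation. Sorting the sequences by their first entry shows that
\begin{equation}\label{rec}
\sigma_{<0}\big(X(\alpha)\big)\simeq\Sigma\bigoplus_{\beta<\alpha}Y(\beta),\qquad Y:=\Sigma^{-1}\sigma_{<0}X.
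\end{equation}

\begin{lem}\label{tree}
Let $f:X\rightarrow E$ be a morphism of complexes. If $f\circ\nabla_\alpha$ is null-homotopic for every ordinal $\alpha$, then $f$ is null-homotopic.
\end{lem}

\begin{proof}
Consider the set $\mathcal{B}$ of finite sequences $(\eta_0,\ldots,\eta_n)$ of morphisms $\eta_j:X^{-j}\rightarrow E^{-j-1}$ such that
$$
f^{-j}=d\eta_j+\eta_{j-1}d\qquad(0\leq j\leq n,\ \eta_{-1}=0).
$$
Suppose $f$ is not null-homotopic. Then there is no infinite sequence with this property. Hence $\mathcal{B}$ is well-founded, and it carries an ordinal-valued function $\mathrm{rk}$ which strictly decreases when a sequence is prolonged. Choose $\alpha$ larger than all values of $\mathrm{rk}$.

A null-homotopy of $f\circ\nabla_\alpha$ has components $\eta_v:X^{-n}\rightarrow E^{-n-1}$, for $v\in T_n(\alpha)$. They satisfy $f^0=d\eta_\varnothing$ and $f^{-n}=d\eta_v+\eta_{v^-}d$ for $n\geq1$. We may therefore define recursively
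$$
\alpha_{n+1}:=\mathrm{rk}\big(\eta_\varnothing,\eta_{(\alpha_1)},\ldots,\eta_{(\alpha_1,\ldots,\alpha_n)}\big).
$$
This produces an infinite sequence of ordinals $\alpha>\alpha_1>\alpha_2>\cdots$, which is impossible.
\end{proof}

Now let $\cC$ be a Grothendieck category. Adopting Matlis's term from module theory, we call $P\in\cC$ \emph{$h$-reduced} if $\Hom_\cC(I,P)=0$ for all injective objects $I$. A coproduct in $\cC$ embeds into the corresponding product, so coproducts of $h$-reduced objects are $h$-reduced. If $\cC$ has an $h$-reduced generator, every object is therefore a quotient of an $h$-reduced one.

\begin{lem}\label{pairs}
Suppose $\cC$ has an $h$-reduced generator. Then every $h$-reduced object has a null pair $(i,e)$ in $\cC$, and every injective object has a null pair $(i,e)$ in $\cC^\op$, such that $i$ factors through $e$.
\end{lem}

\begin{proof}
Let $S$ be $h$-reduced. Choose a monomorphism $i:S\rightarrow I$ with $I$ injective, and an epimorphism $q:P_0\rightarrow I$ with $P_0$ being $h$-reduced. Take $e=(i,q):S\oplus P_0\rightarrow I$. This is a null pair because $\Hom_\cC(I,S\oplus P_0)=0$.

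Let $S$ be injective. Choose an epimorphism $i:P_0\rightarrow S$ with $P_0$ being $h$-reduced, and a monomorphism $j:P_0\rightarrow I$ with $I$ injective. Take $e=(i,j):P_0\rightarrow S\oplus I$. This is a null pair in $\cC^\op$ because $\Hom_\cC(S\oplus I,P_0)=0$.
\end{proof}

\begin{thm}\label{groth}
Let $\cC$ be a Grothendieck category, and let $\cT$ be one of $D^b(\cC)$, $D^+(\cC)$, $D^-(\cC)$.
\begin{itemize}
\item[(a)] $Z^r(\cT)=0$ for all $r<0$.
\item[(b)] If $\cC$ has an $h$-reduced generator, then $s:Z(\cC)\rightarrow Z^0(\cT)$ is an isomorphism.
\end{itemize}
\end{thm}

\begin{proof}
Restriction to $\cC$ is a left inverse of $s$. In both parts we are therefore given $t\in Z^r(\cT)$, with $r\leq0$, which vanishes on $\cC$, and we must show that $t=0$. Let $\mathcal{S}$ be the class of all objects of $\cC$ in case (a), and of the $h$-reduced ones in case (b). For $D^b(\cC)$ the claim follows from Proposition \ref{bdd} and Lemma \ref{pairs}.

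For $D^-(\cC)$ put $\cA=\cC$ and $\cP=\mathcal{S}$. For $D^+(\cC)$ put $\cA=\cC^\op$ and let $\cP$ be the class of injective objects of $\cC$. The graded center is unchanged on passing to the opposite category, so in either case we may view $t$ as an element of $Z^r(D^-(\cA))$. Call a complex over $\cA$ \emph{good} if its terms lie in $\cP$ and vanish in positive degrees. We have the following standard facts.
\begin{itemize}
\item[(i)] Every object of $D^-(\cA)$ is isomorphic to a shift of a good complex. Indeed every object of $\cA$ is a quotient of an object of $\cP$.
\item[(ii)] A termwise coproduct of good complexes is good, and it is a coproduct in $D^-(\cA)$.
\item[(iii)] Every object of $D^-(\cA)$ is represented by a complex $E$ such that, for all good $Y$, morphisms $Y\rightarrow E$ in the homotopy category and in the derived category agree.
\end{itemize}
For $\cA=\cC$, (ii) holds because coproducts are exact, and in (iii) we take $E$ homotopically injective. For $\cA=\cC^\op$ both hold because good complexes are bounded above complexes of projective objects of $\cA$.

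Let $X$ be good. Lemmas \ref{key} and \ref{pairs}, applied to the triangle $X^0\rightarrow X\rightarrow\sigma_{<0}X\rightarrow$, show that
\begin{equation}\label{step}
t_{\sigma_{<0}X}=0\quad\Longrightarrow\quad t_X=0.
\end{equation}
Here, for $r=0$, we use that $C'\simeq\sigma_{<0}X\oplus\Sigma\ker(e)$ and that $t$ vanishes on $\cA$.

We claim that $t_{X(\alpha)}=0$ for all ordinals $\alpha$ and all good $X$. Assume this for all $\beta<\alpha$. By \eqref{rec} and (ii), $t$ vanishes on $\sigma_{<0}(X(\alpha))$. Since $X(\alpha)$ is good, \eqref{step} completes the induction.

Finally represent $t_X$ by a morphism of complexes $f:X\rightarrow E$, where $E$ represents $\Sigma^rX$ as in (iii). By naturality $t_X\circ\nabla_\alpha=0$, so $f\circ\nabla_\alpha$ is null-homotopic for every $\alpha$. Lemma \ref{tree} gives $t_X=0$, and by (i) we conclude that $t=0$.
\end{proof}

\section{The case of a locally pro-$p$ group}\label{groups}

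We return to our standing hypotheses. For a compact open subgroup $U\subset G$ we write $\X_U=k[G/U]$, with basis vectors $[gU]$. For $U'\subset U$ open there are a monomorphism and an epimorphism
$$
\X_U\longrightarrow\X_{U'},\quad [U]\mapsto\sum_{u\in U/U'}[uU'],\qquad\qquad
\X_{U'}\longrightarrow\X_U,\quad [U']\mapsto[U],
$$
which we call the canonical ones. The $\X_U$ generate $\Mod(G)$ when $U$ runs over any neighborhood basis of open subgroups.

\subsection{The large categories}

\begin{thm}\label{big}
Let $\cT$ be one of $D^b(G)$, $D^+(G)$, $D^-(G)$. Then $s:Z(\Mod(G))\rightarrow Z^0(\cT)$ is an isomorphism, and $Z^r(\cT)=0$ for $r<0$.
\end{thm}

\begin{proof}
By Theorem \ref{groth} it suffices to show that $\X_U$ is $h$-reduced for every pro-$p$ open subgroup $U$. Let $\phi:I\rightarrow\X_U$ be a morphism with $I$ injective, and let $\lambda(v)$ be the coefficient of $[U]$ in $\phi(v)$. This is a $U$-invariant linear form on $I$.

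Any $v\in I$ is fixed by an open subgroup $V\subset U$. Since $G$ is not discrete, $V$ has a proper open subgroup $V'$. The morphism $\X_V\rightarrow I$ defined by $v$ extends along the canonical monomorphism $\X_V\rightarrow\X_{V'}$. Thus $v=\sum_{u\in V/V'}uv'$ for some $v'\in I^{V'}$, and $\lambda(v)=[V:V']\lambda(v')=0$. Hence $\lambda=0$, and $\phi=0$ by equivariance.
\end{proof}

\subsection{The small categories}

\begin{defn}\label{wf}
We call $G$ \emph{weakly fair} if every neighborhood of $1$ contains pro-$p$ open subgroups $V''\subset V'\subset V$ such that
$$
V'\cap gV''g^{-1}\subsetneq V\cap gV'g^{-1}\qquad\text{for all }g\in G.
$$
\end{defn}

\begin{exmps}\label{fair}
In \cite{OS24} a pair $(G,K)$, with $K$ compact open, is called fair if for every open subgroup $H\subset K$ there is an open subgroup $H'\subset H$ with $K\cap gH'g^{-1}\subsetneq K\cap gHg^{-1}$ for all $g$. If this holds for every $K$, then $G$ is weakly fair: take $V=V'=H=K$. By \cite[Sect.~5]{OS24} this is the case if $Z(G)$ is not discrete, and also if $G$ is the group of points of a non-trivial connected reductive group over a local field of residue characteristic $p$.
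\end{exmps}

\begin{lem}\label{wfnull}
For $V''\subset V'\subset V$ as in Definition \ref{wf}, the canonical morphisms $i:\X_V\rightarrow\X_{V'}$ and $e:\X_{V''}\rightarrow\X_{V'}$ form a null pair.
\end{lem}

\begin{proof}
The space $\Hom(\X_{V'},\X_{V''})=(\X_{V''})^{V'}$ is spanned by the sums over the $V'$-orbits in $G/V''$. Let $\phi$ correspond to the orbit of $gV''$. Put $A=V'\cap gV''g^{-1}$ and $B=V\cap gV'g^{-1}$. Then
$$
(e\phi i)([V])=\sum_{u\in V/A}[ugV']=[B:A]\sum_{u\in V/B}[ugV'].
$$
The index $[B:A]$ is a non-trivial power of $p$, so this vanishes.
\end{proof}

\begin{thm}\label{small}
Let $G$ be weakly fair, and let $U\subset G$ be a pro-$p$ open subgroup. Let $\cT\subset D^b(G)$ be a strictly full triangulated subcategory containing $\X_U$ such that $h^0(X)$ is finitely generated for all $X\in\cT\cap D^{\leq0}$. Then $s:Z(\Mod(G))\rightarrow Z^0(\cT)$ is an isomorphism, and $Z^r(\cT)=0$ for $r<0$. This applies to
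\begin{itemize}
\item[(a)] the thick subcategory $\Thick_{D(G)}(\X_U)$ generated by $\X_U$;
\item[(b)] $D(G)^c$, if $G$ is a $p$-adic Lie group;
\item[(c)] $D^b_{\mathrm{fp}}(G)$, if $\Mod(G)$ is locally coherent.
\end{itemize}
\end{thm}

\begin{proof}
For every open subgroup $V\subset U$ the representation $\X_V$ is an iterated extension of copies of $\X_U$, because $U$ is pro-$p$. Hence it lies in $\cT$. Let $\mathcal{S}$ consist of the finite powers $\X_V^{\oplus m}$, where $V\subset U$ is the largest member of a triple as in Definition \ref{wf}. By Lemma \ref{wfnull} each object of $\mathcal{S}$ has a null pair in $\cT$.

If $X\in\cT\cap D^{\leq0}$, choose finitely many cocycles in $X^0$ whose classes generate $h^0(X)$. They are fixed by one of these $V$, so they define a morphism $\X_V^{\oplus m}\rightarrow X$ which is surjective on $h^0$. Thus Proposition \ref{bdd} applies, and it gives the vanishing in negative degrees.

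The map $s$ is injective since $\cT$ contains a family of generators of $\Mod(G)$. For surjectivity we use \cite[Lem.~3.1]{SS26}: the center of a Grothendieck category surjects onto the center of any full additive subcategory which contains a family of generators. Given $t\in Z^0(\cT)$, we therefore find $z\in Z(\Mod(G))$ such that $t-s(z)$ vanishes on $\Mod(G)\cap\cT$. By Proposition \ref{bdd} we have $t=s(z)$.

Case (c) clearly satisfies the hypothesis. For (a), consider the $X\in D^b(G)$ such that all the functors $\Hom(X,\Sigma^n(-))$ on $\Mod(G)$ commute with filtered colimits. They form a thick subcategory. It contains $\X_U$, for which these functors are $H^n(U,-)$. If such an $X$ lies in $D^{\leq0}$, then $\Hom(h^0(X),-)$ commutes with filtered colimits by \eqref{tstr}, so $h^0(X)$ is finitely generated. Finally (b) is a special case of (a), since $D(G)^c=\Thick_{D(G)}(\X_U)$ for torsion-free $U$ by \cite[Rem.~10]{Sch15}.
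\end{proof}

\subsection{The Bernstein center in the presence of open centralizers}

To make our results explicit for all $G$, we record what the orbit counting argument of \cite{AS23} gives in general. Let $Q$ be the closure of the normal subgroup of elements of $G$ with open centralizer. If $G$ is a $p$-adic Lie group then $Q=\ker(\Ad)$. For a closed subgroup $H\subset G$ put $\widehat{k[H]}=\varprojlim_Vk[H/H\cap V]$, where $V$ runs over the compact open subgroups of $G$.

\begin{prop}\label{bern}
$Z(\Mod(G))$ is the algebra $\widehat{k[Q]}^{\,G}$ of invariants under conjugation.
\end{prop}

\begin{proof}
Since $\X_V$ represents $(-)^V$, Yoneda's lemma identifies $\widehat{k[G]}$ with the endomorphism algebra of the forgetful functor on $\Mod(G)$. Hence $Z(\Mod(G))=\widehat{k[G]}^{\,G}$. View an element $\mu$ of this algebra as a finitely additive function on the compact open subsets of $G$. We must show that $\mu(Y)=0$ if $Y\cap Q=\varnothing$.

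Choose a pro-$p$ open subgroup $V$ with $VYV=Y$. No point of $Y$ is centralized by $V$. By compactness there is an open normal subgroup $V'\subset V$ such that the conjugation action of $V$ on the finite set $Y/V'$ has no fixed point. All its orbits have cardinality divisible by $p$, and $\mu$ is constant on each of them. So $\mu(Y)=0$.
\end{proof}

\section{Weak fairness for $p$-adic Lie groups}\label{liesec}

In this section we prove the following result, which completes the proof of Theorem \ref{main}.

\begin{thm}\label{lie}
A non-discrete $p$-adic Lie group $G$ is weakly fair in each of the following cases.
\begin{itemize}
\item[(a)] There is a continuous injective homomorphism $G\rightarrow\GL_n(\Q_p)$;
\item[(b)] $G$ has no proper open centralizers.
\end{itemize}
\end{thm}

\subsection{A criterion in terms of lattices}

Let $\g=\Lie(G)$ and abbreviate $gY=\Ad(g)Y$. We call a lattice $\Lambda\subset\g$ \emph{small} if $[\Lambda,\Lambda]\subset p^3\Lambda$, and $\exp$ maps $\Lambda$, with the group law given by the Hausdorff series, isomorphically onto an open subgroup of $G$. Any lattice becomes small after multiplication by a high power of $p$ (see \cite[Ch.~III, \S4]{Bou}). We fix a small $\Lambda$. For $g\in G$ we have the homomorphism
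$$
\exp_g:g\Lambda\longrightarrow G,\qquad \exp_g(Y)=g\exp(g^{-1}Y)g^{-1}.
$$
It agrees with $\exp$ near $0$, and $\Ad(\exp_gY)=e^{\ad Y}$ for all $Y\in g\Lambda$. Put
$$
\Lambda_g=\Lambda\cap g\Lambda,\qquad K_g=\{Y\in\Lambda_g:\exp(Y)=\exp_g(Y)\}.
$$

\begin{lem}\label{crit}
Suppose there is a $\nu\geq1$ with $K_g\not\subset p^\nu\Lambda_g$ for all $g\in G$. Then $G$ is weakly fair.
\end{lem}

\begin{proof}
Let $a\geq\nu$, and let $V,V',V''$ be the images of $p^a\Lambda$, $p^{a+1}\Lambda$, $p^{a+2}\Lambda$ under $\exp$. Given $g$, consider the lattice $L=p^a\Lambda\cap p^{a+1}g\Lambda\subset p^\nu\Lambda_g$. The set $K_g$ is stable under multiplication by $p$ and is not contained in $L$. So it contains some $Y\in L\smallsetminus pL$. The element $\exp(Y)=\exp_g(Y)$ lies in $V\cap gV'g^{-1}$. If it were in $V'\cap gV''g^{-1}$, the injectivity of $\exp$ and $\exp_g$ would give $Y\in p^{a+1}\Lambda\cap p^{a+2}g\Lambda=pL$.
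\end{proof}

Part (a) of Theorem \ref{lie} follows at once. If $\rho$ is the given representation, shrink $\Lambda$ so that $\rho(\exp Y)=e^{d\rho(Y)}$ on $\Lambda$. Conjugating, we get $\rho(\exp_gY)=e^{d\rho(Y)}$ on $g\Lambda$. Hence $K_g=\Lambda_g$, and we may take $\nu=1$.

In case (b), $\exp$ and $\exp_g$ differ by a homomorphism into the center, whose order need not be bounded as $g$ varies. We will find a line in $\g$, depending on $g$, on which the order is bounded.

\subsection{Two auxiliary results}

\begin{lem}\label{comm}
Suppose $\ker(\Ad)=Z(G)$. Let $L$ be a lattice in a finite-dimensional Lie algebra over $\Q_p$ with $[L,L]\subset p^3L$, viewed as a group. If $\rho_1,\rho_2:L\rightarrow G$ are continuous homomorphisms with $\Ad\circ\rho_1=\Ad\circ\rho_2$, then $\rho_1$ and $\rho_2$ agree on the $\Z_p$-module $D=[L,L]$.
\end{lem}

\begin{proof}
The map $\rho_1\rho_2^{-1}$ is a continuous homomorphism into $Z(G)$. So it suffices to show that $D$ lies in the closed commutator subgroup of $L$.

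The degree $n$ term of the Hausdorff series is a combination of iterated brackets with coefficients in $p^{-(n-1)}\Z_p$ \cite[Ch.~II, \S8]{Bou}. The same then holds for the series defining the group commutator. We also have $[L,D]\subset p^3D$. Since $3(n-2)-(n-1)\geq1$ for $n\geq3$, the group commutator of $A,B\in L$ is congruent to $[A,B]$ modulo $pD$. Similarly the product of $A\in D$ and $B\in p^jD$ is congruent to $A+B$ modulo $p^{j+1}D$. Therefore the $p^j$-th powers of commutators generate $p^jD/p^{j+1}D$ for all $j\geq0$, and the claim follows by successive approximation.
\end{proof}

Let $\m$ be an ideal in a finite-dimensional Lie algebra $\mathfrak{p}$ over $\Q_p$, and let $H\in\mathfrak{p}$. We write $\m=\m_0(H)\oplus\m_1(H)$ for the Fitting decomposition, so that $\ad H$ is nilpotent on the first summand and invertible on the second. We let $\m=\m^1\supset\m^2\supset\cdots$ be the lower central series.

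\begin{lem}\label{fit}
Suppose $\m$ is nilpotent, and let $H'\in H+\m$. There is a unique $Y\in\m_1(H)$ such that $e^{-\ad Y}H'\in H+\m_0(H)$. It also lies in $\m_1(H')$.
\end{lem}

\begin{proof}
For $Y\in\m$ and $B\in\m^j$ we have
$$
e^{-\ad(Y+B)}H'\equiv e^{-\ad Y}H'+[H,B]\pmod{\m^{j+1}}.
$$
Each $\m^j$ is compatible with the Fitting decomposition, and $\ad H$ is invertible on $\m_1(H)\cap\m^j$. Existence and uniqueness modulo $\m^j$ follow by induction on $j$.

Put $H''=e^{-\ad Y}H'$. Since $[\m_0(H),\m_1(H)]\subset\m_1(H)$, the operator $\ad H''$ preserves $\m_1(H)$. It agrees with $\ad H$ on each $\m^j/\m^{j+1}$, so it is invertible on $\m_1(H)$. Hence $\ad H'$ preserves $e^{\ad Y}\m_1(H)$ and is invertible on it. This subspace contains $Y$.
\end{proof}

We denote the element in Lemma \ref{fit} by $Y(H,H')$.

\subsection{Groups without proper open centralizers}

We now prove part (b) of Theorem \ref{lie}. An element of $G$ has open centralizer exactly when it lies in $\ker(\Ad)$, so $Z:=Z(G)=\ker(\Ad)$. By Examples \ref{fair} we may assume that $Z$ is discrete. Then $\g\neq0$ has trivial center. We will verify the criterion of Lemma \ref{crit}.

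\medskip
\noindent\emph{Step 1. Elements which $g$ matches modulo a nilpotent ideal.}
Let $\mathbf{A}$ be the algebraic group $\Aut(\g)$ and let $\mathbf{R}$ be its unipotent radical. Choose a Levi factor $\mathbf{L}$ of $\mathbf{A}^\circ$, a maximal split torus $\mathbf{S}\subset\mathbf{L}$, and a maximal torus $\mathbf{T}\supset\mathbf{S}$ of $\mathbf{L}$. Via $\ad$ we view $\g$ as an ideal of $\Lie(\mathbf{A})$. Then $\n:=\g\cap\Lie(\mathbf{R})$ is an $\mathbf{A}$-stable nilpotent ideal of $\g$, and $\g/\n$ is an ideal of $\Lie(\mathbf{A}^\circ/\mathbf{R})=\Lie(\mathbf{L})$.

Let $W\subset\g$ be a minimal nonzero $\mathbf{A}$-stable subspace, chosen inside $\n$ if $\n\neq0$. The group $\mathbf{R}$ acts trivially on $W$, so $[\n,W]=0$. On the other hand $[\g,W]\neq0$. Any ideal of the reductive Lie algebra $\Lie(\mathbf{L})$ is generated, as an ideal, by its intersection with $\Lie(\mathbf{T})$. We can therefore choose $H_0\in\g$ whose image in $\g/\n$ lies in $\Lie(\mathbf{T})$ and which acts non-trivially on $W$. This action is semisimple. In particular $\ad H_0$ is not nilpotent, and it is invertible on $[H_0,W]$. We also fix a nonzero $E_0\in[H_0,W]$.

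By the Cartan decomposition of $\mathbf{L}(\Q_p)$ \cite[3.3.3]{Tit79}, there is a compact subset $\Omega=\Omega^{-1}$ of $\mathbf{A}(\Q_p)$, containing $1$, such that
$$
\mathbf{A}(\Q_p)=\Omega\cdot\mathbf{S}(\Q_p)\mathbf{R}(\Q_p)\cdot\Omega.
$$
After scaling $H_0$ and $E_0$ we may assume that $\Omega H_0\cup\Omega E_0\subset\Lambda$. Call a triple $\theta=(g,H,H')$ \emph{admissible} if
$$
g\in G,\qquad H\in\Omega H_0,\qquad H'\in g\Lambda,\qquad H'-H\in\n.
$$
Every $g$ is part of such a triple. Indeed, write $\Ad(g)=\omega x\omega'^{-1}$ with $\omega,\omega'\in\Omega$ and $x\in\mathbf{S}(\Q_p)\mathbf{R}(\Q_p)$. Since $x$ fixes $H_0$ modulo $\n$, we may take $H=\omega H_0$ and $H'=g\omega'H_0$.

Suppose $\n=0$. Then $H=H'\in\Lambda_g$, and Lemma \ref{comm} gives $[H,\Lambda_g]\subset K_g$. An inclusion $K_g\subset p^\nu\Lambda_g$ would force all eigenvalues of $\ad H$, and hence of $\ad H_0$, to have valuation at least $\nu$. This fails for large $\nu$, independently of $g$, and we are done. From now on we assume $\n\neq0$.

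\medskip
\noindent\emph{Step 2. The choice of a line.}
For an admissible $\theta=(g,H,H')$ let $Y_\theta=Y(H,H')\in\n$. Choose $\nu_0\geq1$ such that the compact set $\Omega E_0$ does not meet $p^{\nu_0}\Lambda$. Write $H=\omega H_0$ with $\omega\in\Omega$, and put $E=\omega E_0$ and $u=\exp(E)$. Then $\theta'=(ug,H,uH')$ is admissible. As $E\in\n_1(H)$ is central in $\n$, the uniqueness in Lemma \ref{fit} shows that $Y_{\theta'}=Y_\theta+E$. So at least one of $Y_\theta$ and $Y_{\theta'}$ lies outside $p^{\nu_0}\Lambda$.

Since $\Lambda_{ug}=u\Lambda_g$ and $K_{ug}=uK_g$, it suffices to find one $\nu$ such that $K_g\not\subset p^\nu\Lambda_g$ for all admissible $\theta=(g,H,H')$ with
\begin{equation}\label{large}
Y_\theta\notin p^{\nu_0}\Lambda.
\end{equation}

\medskip
\noindent\emph{Step 3. A pro-$p$ group attached to each triple.}
Let $N_j$ be the preimage under $\Ad$ of the unipotent group $e^{\ad\n^j}$, and choose $\ell$ with $\n^\ell=0$. Then $N:=N_1\supset N_2\supset\cdots\supset N_\ell=Z$ are closed normal subgroups of $G$. The group $N$ is nilpotent with Lie algebra $\n$, and $\Ad$ identifies $N/Z$ with an open subgroup of $e^{\ad\n}$. For $\theta$ admissible put
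$$
\tau=\tau_\theta=\exp(H),\qquad\tau'=\tau'_\theta=\exp_g(H'),\qquad c=\tau^{-1}\tau'.
$$
We have $c\in N$. Indeed $z\mapsto e^{-z\ad H}e^{z\ad H'}$ is given by a power series converging on $\Z_p$. For small $z$ its values lie in the Zariski closed set $e^{\ad\n}$, by the Hausdorff formula. Hence so does its value at $z=1$.

We claim that $\tau$ and $\tau'$ topologically generate a pro-$p$ subgroup $\Pi_\theta\subset G$. The $\tau^{\Z_p}$-conjugates of $c$ form a compact subset of $N/Z$, so they topologically generate a pro-$p$ subgroup of $N/Z$ normalized by $\tau$. Thus the images of $\tau$ and $\tau'$ lie in a pro-$p$ subgroup of $G/Z$. Let $\Gamma\subset G$ be its preimage. Since $\Gamma/Z$ is compact, $\Gamma\cap\exp(\Lambda)$ has finitely many conjugates in $\Gamma$. Their intersection is an open normal pro-$p$ subgroup $\Gamma_0$. The group $\Gamma/\Gamma_0$ is a central extension of a finite $p$-group, so it is nilpotent. The images of $\tau$ and $\tau'$ in it have $p$-power order, and therefore generate a finite $p$-group. This proves the claim.

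Let $F=\sum_ia_iT^i\in\Z_p[T]$ be the characteristic polynomial of $e^{\ad H_0}$ on $\g$. It is also that of $\Ad(\tau)$, for every $\theta$, and $F(1)=0$. Define
$$
w:\Pi_\theta\longrightarrow\Pi_\theta,\qquad w(x)=\prod_i(\tau^ix\tau^{-i})^{a_i},
$$
with the factors in the order of increasing $i$. For $j<\ell$ the logarithm embeds $N_j/N_{j+1}$ equivariantly into $\n^j/\n^{j+1}$. By the Cayley--Hamilton theorem $w$ therefore maps $\Pi_\theta\cap N_j$ into $N_{j+1}$. It kills $\Pi_\theta\cap Z$ because $F(1)=0$. So its $\ell$-th iterate satisfies
\begin{equation}\label{rel}
w^\ell(c)=1.
\end{equation}

\medskip
\noindent\emph{Step 4. One Lie group for all triples.}
Let $\Pi\subset\prod_\theta\Pi_\theta$ be the closed subgroup generated by $\sigma=(\tau_\theta)_\theta$ and $\sigma'=(\tau'_\theta)_\theta$, where $\theta$ runs over all admissible triples. Let $M\subset\Pi$ be the closed normal subgroup generated by $\gamma=\sigma^{-1}\sigma'$. It lies in a product of copies of $N$, so it is nilpotent. Its topological abelianization is topologically generated by the conjugates $\sigma^i\gamma\sigma^{-i}$ with $i\geq0$. By \eqref{rel} the class of $\gamma$ is killed by $F(\sigma)^\ell$, and $F$ is monic. So this abelianization is a finitely generated $\Z_p$-module, and $M$ is a finitely generated nilpotent pro-$p$ group. Since $\Pi/M$ is procyclic, $\Pi$ has finite rank. Hence it is a $p$-adic Lie group \cite[Ch.~8]{DDMS}.

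Let $\mathfrak{p}=\Lie(\Pi)$ and $\m=\Lie(M)$, and put $\tilde H=\log\sigma$ and $\tilde H'=\log\sigma'$. Then $\m$ is a nilpotent ideal containing $\tilde H'-\tilde H$, and Lemma \ref{fit} provides
$$
\tilde Y=Y(\tilde H,\tilde H')\in\m_1(\tilde H)\cap\m_1(\tilde H').
$$
Fix a small lattice $L\subset\mathfrak{p}$, with exponential map $\exp_\Pi$, and an integer $a\geq0$ such that $p^a\tilde H$, $p^a\tilde H'$ and $p^a\tilde Y$ lie in $L$. Because $\tilde Y$ lies in both Fitting components, there is a $b\geq0$ such that
\begin{equation}\label{poly}
p^b\tilde Y\in\sum_{i\geq1}\Z_p\,(\ad p^a\tilde H)^i\tilde Y
\qquad\text{and}\qquad
p^b\tilde Y\in\sum_{i\geq1}\Z_p\,(\ad p^a\tilde H')^i\tilde Y.
\end{equation}
The point of this construction is that $a$ and $b$ do not depend on $\theta$.

\medskip
\noindent\emph{Step 5. Conclusion.}
Fix an admissible $\theta=(g,H,H')$ satisfying \eqref{large}. Let $\rho:\Pi\rightarrow\Pi_\theta\subset G$ be the projection and $\delta:\mathfrak{p}\rightarrow\g$ its derivative. Then $\delta(\tilde H)=H$, $\delta(\tilde H')=H'$ and $\delta(\m)\subset\n$. By uniqueness in Lemma \ref{fit} we get $\delta(\tilde Y)=Y_\theta$. Let $m\geq a$ be minimal such that $p^mY_\theta\in\Lambda_g$. Then
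\begin{equation}\label{depth}
p^mY_\theta\notin p^{a+\nu_0}\Lambda_g.
\end{equation}
This follows from \eqref{large} if $m=a$, and from minimality if $m>a$.

The lattice $L_1=L\cap\delta^{-1}(\Lambda)$ satisfies $[L_1,L_1]\subset p^3L_1$, and it contains $p^a\tilde H$ and $p^m\tilde Y$. By \eqref{poly} we have $p^{m+b}\tilde Y\in[L_1,L_1]$. Consider the two homomorphisms $\rho_1=\rho\circ\exp_\Pi$ and $\rho_2=\exp\circ\,\delta$ from $L_1$ to $G$. They agree near $0$. So for $A\in L_1$ the operators $\Ad\rho_1(A)$ and $\Ad\rho_2(A)$ have the same $p^n$-th power for large $n$.

All eigenvalues of both operators are congruent to $1$ modulo $p^3$. This is clear for $\rho_2$. For $\rho_1$ it holds because $\rho(\Pi)\subset\tau^{\Z_p}N$, and $N$ acts trivially on the $\mathbf{A}$-composition factors of $\g$. Such operators are the exponentials of their logarithms, so $\Ad\circ\rho_1=\Ad\circ\rho_2$. Lemma \ref{comm} now gives
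$$
\rho\big(\exp_\Pi(p^{m+b}\tilde Y)\big)=\exp(p^{m+b}Y_\theta).
$$
The same argument, with $g\Lambda$, $\exp_g$, $\tilde H'$ in place of $\Lambda$, $\exp$, $\tilde H$, shows that the left-hand side also equals $\exp_g(p^{m+b}Y_\theta)$. Thus $p^{m+b}Y_\theta\in K_g$. By \eqref{depth} the integer $\nu=a+b+\nu_0$ has the required property, and Theorem \ref{lie} is proved. \qed

\section{An application to the characteristic homomorphism}\label{hoch}

Let $U\subset G$ be a pro-$p$ open subgroup and let $\mathcal{H}_U^\bullet$ be the differential graded Hecke algebra of \cite{Sch15}. Its Hochschild cohomology acts on the perfect dg modules, and evaluation on the free module of rank one gives the characteristic homomorphism
$$
\chi_U:HH^0(\mathcal{H}_U^\bullet)\longrightarrow Z^0\big(D(\mathcal{H}_U^\bullet)^c\big)\longrightarrow\End_{\Mod(G)}(\X_U)^\op.
$$
For $c\in Z(G)$ we let $\tau_c$ denote the action of $c$ on $\X_U$.

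\begin{cor}
Suppose $G$ has no proper open centralizers, and that it is a $p$-adic Lie group or, more generally, weakly fair. Then $c\mapsto\tau_c$ induces an isomorphism
$$
k[Z(G)/Z(G)\cap U]\overset{\sim}{\longrightarrow}\im(\chi_U).
$$
\end{cor}

\begin{proof}
The algebra $k[Z(G)/Z(G)\cap U]$ acts faithfully on $\X_U$, and every $\tau_c$ lies in $\im(\chi_U)$ by \cite[Lem.~6.8]{SS26}. By \cite[Prop.~6.3]{SS26} there is an equivalence $D(\mathcal{H}_U^\bullet)^c\simeq\Thick_{D(G)}(\X_U)$ taking $\mathcal{H}_U^\bullet$ to $\X_U$. Theorem \ref{small} and \cite[Thm.~1.1]{AS23} therefore show that each element of $\im(\chi_U)$ is the action of an element of $\widehat{k[Z(G)]}$ on $\X_U$. This action factors through $k[Z(G)/Z(G)\cap U]$.
\end{proof}

\section{Remarks in the unbounded case}

Let $\cN=\bigoplus_r\cN^r$ be the ideal of $Z^*(D(G))$ consisting of the elements which vanish on both $D^+(G)$ and $D^-(G)$. The subscript `nil' denotes the quotient by the nilpotent elements. Only our standing hypotheses are needed below.

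\begin{cor}\label{unb}
The ideal $\cN$ has square zero. We have $Z^r(D(G))=\cN^r$ for $r<0$, and
$$
Z^0(D(G))=s\big(Z(\Mod(G))\big)\oplus\cN^0.
$$
In particular $s$ induces an isomorphism $Z(\Mod(G))_{\mathrm{nil}}\overset{\sim}{\longrightarrow}Z^0(D(G))_{\mathrm{lred}}$.
\end{cor}

\begin{proof}
By Theorem \ref{big}, an element of degree $r\leq0$ which vanishes on $\Mod(G)$ lies in $\cN^r$. This gives the two formulas. For the square we argue as in \cite[Prop.~7.3]{SS26}. Every complex $X$ is the homotopy colimit of its truncations, so there is a triangle $Y\rightarrow Y\rightarrow X\rightarrow\Sigma Y$ with $Y=\bigoplus_{n\geq0}\tau_{\leq n}X$. Homogeneous elements $t,t'\in\cN$ vanish on $Y$. Up to shift, $t_X$ then factors through $Y\rightarrow X$ and $t'_X$ factors through $X\rightarrow\Sigma Y$. Hence $(t't)_X=0$.

Finally, suppose $s(z)+t$ is locally nilpotent, where $t\in\cN^0$. Evaluating on a generator of $\Mod(G)$ shows that $z$ is nilpotent. Conversely, if $z$ is nilpotent then so is $s(z)+t$.
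\end{proof}

\begin{rem}
We do not know whether $\cN^r=0$ for $r\leq0$. Lemma \ref{key} operates at an end of the complex, where \eqref{tstr} is available, and a complex which is unbounded in both directions has no end.
\end{rem}

\end{document}
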